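\documentclass[final,3p,times]{elsarticle}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{property}{Property}
\newdefinition{definition}{Definition}
\newproof{proof}{Proof}
\newcommand{\pw}{\operatorname{pw}}
\journal{arXiv}
\begin{document}
\begin{frontmatter}
\title{2-connecting Outerplanar Graphs: Doubling the Pathwidth Is Necessary and Sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that every outerplanar graph of pathwidth $p\ge 1$ on at least three vertices can be extended, by adding edges in polynomial time, to a $2$-vertex-connected outerplanar graph of pathwidth at most $2p$. The supergraph can even be taken to be maximal outerplanar. This improves the bound $16p+15$ of Babu, Basavaraju, Chandran and Rajendraprasad and the later bound $4p+3$ of Biedl. Our bound is exact for every $p$: we construct a tree of pathwidth $p$ all of whose $2$-vertex-connected outerplanar supergraphs have pathwidth at least $2p$.
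\end{abstract}
\begin{keyword}
Pathwidth\sep Outerplanar graph\sep Connectivity augmentation
\end{keyword}
\end{frontmatter}

\section{Introduction}
An outerplanar graph is one that can be drawn in the plane without crossings so that every vertex is incident with the outer face. Drawing algorithms for these graphs often begin by adding edges until the graph is $2$-vertex-connected. If the aim is a straight line grid drawing of small height, this step must keep the pathwidth under control, because the pathwidth $\pw(G)$ is a lower bound on the height of any such planar drawing of $G$ \cite{FLW}. Biedl \cite{Biedl12} proved that height $4\pw(G)-3$ suffices when $G$ is outerplanar and $2$-vertex-connected. She asked whether every outerplanar graph of pathwidth $p$ has a $2$-vertex-connected outerplanar supergraph of pathwidth $O(p)$.

Babu, Basavaraju, Chandran and Rajendraprasad \cite{BBCR} answered this question with an $O(n\log n)$ time algorithm that achieves pathwidth $16p+15$. Biedl \cite{Biedl15} then lowered the bound to $4p+4$, and indicated how her proof gives $4p+3$. We know of no better upper bound, and of no earlier result ruling out a bound of the form $p+O(1)$. The variant in which the number of new edges is minimized is treated in \cite{GHNT,Kant}.

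In this paper, we determine the best possible bound for every $p$.

\begin{theorem}\label{thm:upper}
Let $p\ge1$, and let $G$ be an outerplanar graph with $n\ge3$ vertices and pathwidth at most $p$. Then $G$ is a spanning subgraph of a maximal outerplanar, and hence $2$-vertex-connected, graph of pathwidth at most $2p$. Such a graph can be found in time polynomial in $n$.
\end{theorem}

\begin{theorem}\label{thm:lower}
For every $p\ge1$ there is a tree $T_p$ of pathwidth $p$ such that every $2$-vertex-connected outerplanar graph containing $T_p$ as a subgraph has pathwidth at least $2p$.
\end{theorem}

Together with \cite{Biedl12}, Theorem~\ref{thm:upper} gives a planar straight line drawing of height at most $8p-3$ for every outerplanar graph of pathwidth $p\ge 1$. Like the constructions in \cite{BBCR,Biedl15}, ours chooses its own embedding of $G$. In the Appendix we show that pathwidth $4p$ can be achieved even when the embedding is prescribed.

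Several ingredients come from earlier work. Chaining the blocks at a cut vertex in the order suggested by a path decomposition, and charging the new edges to the cut vertices that they bypass, are ideas of Babu et al.\ \cite{BBCR}. Biedl \cite{Biedl15} also uses the freedom to reflect the pieces, and our final triangulation step is hers. Both papers fix a path decomposition and enlarge its bags. Our main new step is to rearrange the decomposition first, at no cost in width, so that each vertex of a bag is charged at most once. The rearrangement lets independent parts of the graph wait at points where they contribute least to the bags. This device is familiar from merges of integer sequences \cite{BK,BJT}, and a related regrouping of the branches at a separator is used for connected pathwidth in \cite{DOR}.

\section{Background}\label{sec:background}
Graphs are finite and simple, and $[a,b]$ denotes an interval of integers. A \textit{path decomposition} of $G$ is a sequence $X_1,X_2,\ldots$ of subsets of $V(G)$, called bags, such that every edge has both ends in some bag, and the indices of the bags containing any given vertex form a non-empty interval. Its width is the largest bag size minus one, and $\pw(G)$ is the least possible width. We use two standard facts: pathwidth does not increase under taking minors, and a connected subgraph that meets two bags meets every bag between them.

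It will be convenient to break a path decomposition into elementary steps.

\begin{definition}[Schedule]
The \textit{events} of $G$ are its edges, together with an opening $x^+$ and a closing $x^-$ for each vertex $x$. A \textit{schedule} is a linear ordering of the events in which, for every vertex $x$, the event $x^+$ precedes $x^-$ and all edges at $x$ lie between them. An event has \textit{occurred at moment $t$} if it is among the first $t$ events, where $t$ ranges from $0$ to the number of events. A vertex $x$ is \textit{active} at moment $t$ if $x^+$ has occurred and $x^-$ has not. The \textit{load} at a moment is the number of active vertices, and the load of the schedule is the maximum over all moments.
\end{definition}

A path decomposition of width $p$ gives a schedule of load at most $p+1$. For each bag in turn, open its new vertices, list the edges inside it that have not yet been listed, and close the vertices that appear in no later bag. Reversing a schedule, and exchanging openings with closings, gives a schedule of the same load.

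Let $G$ be a connected outerplanar graph with at least two vertices. A \textit{block} of $G$ is a bridge or a maximal $2$-vertex-connected subgraph. For a vertex $v$, the blocks containing $v$ correspond bijectively to the components of $G-v$: the edges from $v$ to one component are exactly the edges at $v$ of one block. A block that is not a bridge has a unique Hamiltonian cycle, which bounds it in every outerplanar embedding \cite{Syslo}. The two edges of this cycle at $v$ are the \textit{border edges} of the block at $v$. For a bridge, both border edges are the bridge itself.

Given an outerplanar embedding of $G$, the \textit{outer walk} is the closed walk along the boundary of the outer face. A \textit{corner} at $v$ is one passage of this walk through $v$. Its \textit{edges} are the edge by which the walk arrives and the edge by which it leaves. In the cyclic order around $v$, the edges of each block are consecutive, beginning and ending with its border edges, and the corners at $v$ are the angles between consecutive blocks. Thus a vertex lying in $k$ blocks has exactly $k$ corners.

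\section{An overview of our method}
For Theorem~\ref{thm:upper} we may assume that $G$ is connected. Otherwise, concatenate path decompositions of the components, without empty bags. For each two consecutive components, join a vertex $x$ in the last bag of the first to a vertex $y$ in the first bag of the second, and insert the bag $\{x,y\}$ between them. The new edges are bridges, so the graph stays outerplanar, and the width stays at most $p$ because $p\ge1$. The construction now has three stages.

(1) We rearrange a schedule of load at most $p+1$ so that, at every cut vertex, the incident edges occur block by block, except that one block may be split between the beginning and the end. The load remains at most $p+1$.

(2) We use this schedule to choose an embedding of $G$ and to select one corner at each vertex. Joining the selected corners in the order of the outer walk produces a Hamiltonian outerplanar graph $G'$. The new edges are paid for by the corners that they bypass, and each active vertex pays for at most one edge at a time. This gives $\pw(G')\le 2p$.

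(3) We triangulate the bounded faces of $G'$ without changing its path decomposition, and obtain a maximal outerplanar graph $G''$.

Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.

\section{Stage 1: Construct a tidy schedule of $G$}\label{sec:stage1}
This stage does not use outerplanarity.

\begin{definition}[Tidy schedule]\label{def:tidy}
A cut vertex $v$ is \textit{tidy} in a schedule if the blocks containing $v$ can be numbered $B_1,\ldots,B_k$ so that the edges at $v$ occur in the following order: an initial group of edges of $B_1$, then all those of $B_2$, then all those of $B_3$, and so on up to $B_k$, and then a final group consisting of the remaining edges of $B_1$. The initial or the final group may be empty. A schedule is tidy if every cut vertex is tidy in it.
\end{definition}

Let $v$ be a cut vertex of a connected graph $G$, and let $C_1,\ldots,C_k$ be the components of $G-v$. \textit{Class $i$} consists of the openings and closings of the vertices of $C_i$, and the edges with at least one end in $C_i$. Every event other than $v^+$ and $v^-$ lies in exactly one class. Let $E_i$ be the set of edges from $v$ to $C_i$.

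\begin{lemma}\label{lem:rearrange}
Let $S_0$ be a schedule of $G$ of load at most $K$. There are indices $f$ and $g$, possibly equal, with the following property. For every ordering $i_1,\ldots,i_r$ of the indices other than $f$ and $g$, there is a schedule of load at most $K$ that orders each class as $S_0$ does, and in which the edges at $v$ occur in the order
\[
E_f,\,E_{i_1},\ldots,E_{i_r},\,E_g\quad\text{if } f\ne g,
\qquad\qquad
E'_f,\,E_{i_1},\ldots,E_{i_r},\,E''_f\quad\text{if } f=g.
\]
Here $E'_f$ and $E''_f$ are disjoint, possibly empty, sets with union $E_f$.
\end{lemma}
\begin{proof}
Call a schedule \textit{admissible} if it has load at most $K$ and orders each class as $S_0$ does. Note that any interleaving of the ordered classes with $v^+$ and $v^-$ is a schedule, provided that all edges at $v$ come after $v^+$ and before $v^-$. For an admissible schedule $S$, let $\mu(S)$ be the least load at a moment when $v$ is active. Choose an admissible $S$ that minimizes $\mu(S)$.

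Let $[a,b]$ be the set of moments at which $v$ is active in $S$, and let $\ell_i(t)$ be the number of vertices of $C_i$ that are active at moment $t$ of $S$. Then
\begin{equation}\label{eq:load}
\sum_i \ell_i(t)\le K\ \text{ for all } t,\qquad \sum_i \ell_i(t)\le K-1\ \text{ for } t\in[a,b].
\end{equation}
Let $m_i$ be the minimum of $\ell_i$ on $[a,b]$, attained at $c_i\in[a,b]$, and put $M=\sum_i m_i$. We have $M+1\le\mu(S)\le K$.

Let $a_i$ be the last moment $t\le a$ with $\ell_i(t)\le m_i$, and let $b_i$ be the first moment $t\ge b$ with $\ell_i(t)\le m_i$. These exist because $\ell_i$ is zero at both ends of the schedule. Since $\ell_i$ changes by at most one in each step,
\begin{equation}\label{eq:min}
\ell_i(a_i)=\ell_i(b_i)=m_i,\qquad \ell_i(t)\ge m_i\ \text{ for } t\in[a_i,b_i].
\end{equation}
Choose $f$ with $a_f$ smallest and $g$ with $b_g$ largest. By the definitions of $a_f$ and $b_g$,
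\begin{equation}\label{eq:spare}
\ell_f(t)\ge m_f+1\ \text{ for } a_f<t\le a,\qquad \ell_g(t)\ge m_g+1\ \text{ for } b\le t<b_g.
\end{equation}
The spare unit in \eqref{eq:spare} will pay for keeping $v$ active longer.

Call a moment $t\in[a_f,b_g]$ \textit{low} if $\ell_j(t)<m_j$ for some $j$. No moment of $[a,b]$ is low. Put
\[
L_i(t)=\ell_i(t)+\sum_{j\ne i}m_j .
\]

\begin{claim}\label{cl:bound}
If $t\in[a_f,b_g]$ is not low, then $L_i(t)\le K$ for every $i$. Moreover, $L_i(t)\le K-1$ in each of the following cases: (i) $a\le t\le b$; (ii) $a_f<t<a$ and $i\ne f$; (iii) $b<t<b_g$ and $i\ne g$.
\end{claim}
\begin{proof}
As $t$ is not low, $L_i(t)\le\sum_j\ell_j(t)$. In cases (ii) and (iii) this inequality is strict, by \eqref{eq:spare}. Now apply \eqref{eq:load}.
\qed
\end{proof}

While building a new schedule, we say that class $i$ is \textit{at position $t$} if the events of this class listed so far are exactly those among the first $t$ events of $S$. It then has $\ell_i(t)$ active vertices. To \textit{advance} class $i$ from $t$ to $t'$ is to take it through the positions $t,t+1,\ldots,t'$, listing its events as needed, while the other classes wait.

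\begin{claim}\label{cl:nolow}
There is no low moment.
\end{claim}
\begin{proof}
Suppose there is one. Reversing the schedules if necessary, we may assume that there is one before $a$. Let $s$ be the last low moment before $a$, and let $\ell_j(s)<m_j$. Since $s\ge a_f$, we have $j\ne f$ by \eqref{eq:min}. No moment of $[s+1,b]$ is low, so $\ell_j(s)<\ell_j(t)$ for all $t\in[s+1,b]$. We build a new schedule in three phases.

First, go through the first $b$ events of $S$ in order, but stop class $j$ at position $s$, and stop each class $i\ne j$ at position $c_i$. A class that has stopped has no more active vertices than it has at the corresponding moment of $S$. So the load stays at most $K$. At the end of this phase $v$ is active, and the load is $1+M-m_j+\ell_j(s)\le M$.

Second, advance class $j$ from $s$ to $c_j$. At position $t\in[s+1,c_j]$ the load is $1+L_j(t)$, which is at most $K$ by case (i) or (ii) of Claim~\ref{cl:bound}. Now every class $i$ is at position $c_i$.

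Third, list all remaining events, including $v^-$, in the order of $S$. When the $t$-th event of $S$ has just been listed, we have $t>a$, each class $i$ is at position $\max\{t,c_i\}$, and $v$ is active exactly if it is active at moment $t$ of $S$. If $t<c_i$, then $\ell_i(c_i)=m_i\le\ell_i(t)$. So the load is again at most $K$.

All edges at $v$ lie between $v^+$ and $v^-$. We have therefore obtained an admissible schedule $S'$ with $\mu(S')\le M<\mu(S)$, a contradiction.
\qed
\end{proof}

We now build the schedule required by the lemma, again in three phases.

First, go through the first $a$ events of $S$ in order, omitting $v^+$ and stopping each class $i$ at position $a_i$. By \eqref{eq:min}, the load never exceeds the corresponding load in $S$.

Second, advance each class $i$ from $a_i$ to $b_i$, one class at a time. If $f\ne g$, use the order $f,i_1,\ldots,i_r,g$. If $f=g$, advance class $f$ from $a_f$ to $c_f$, then advance the classes $i_1,\ldots,i_r$, and then advance class $f$ from $c_f$ to $b_f$. In both cases, insert $v^+$ when class $f$ reaches position $a$, and insert $v^-$ when class $g$ is at position $b$ during the last of these advances.

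Whenever class $i$ is being advanced and is at position $t$, each other class $j$ has $m_j$ active vertices. So there are $L_i(t)$ active vertices other than $v$, and $L_i(t)\le K$ by Claims~\ref{cl:bound} and~\ref{cl:nolow}. Suppose that $v$ is active too. If $t\in\{a_i,b_i\}$, then $L_i(t)=M\le K-1$. Otherwise $a_f<t<b_g$. By the placement of $v^+$ and $v^-$, we have $i\ne f$ if $t<a$, and $i\ne g$ if $t>b$. Hence one of the three cases of Claim~\ref{cl:bound} applies, and $L_i(t)\le K-1$. Thus the load is at most $K$ throughout this phase.

Third, list the remaining events in the order of $S$. When the $t$-th event of $S$ has just been listed, we have $t>b$, the vertex $v$ is closed, and each class $i$ is at position $\max\{t,b_i\}$. By \eqref{eq:min}, the load is at most that of $S$ at moment $t$.

The edges of $E_i$ are listed while class $i$ moves from position $a$ to position $b$. They therefore lie between $v^+$ and $v^-$, and they occur in the stated order.
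\qed
\end{proof}

\begin{lemma}\label{lem:tidy}
Every connected graph of pathwidth at most $p$ has a tidy schedule of load at most $p+1$.
\end{lemma}
\begin{proof}
Start with any schedule of load at most $p+1$, and apply Lemma~\ref{lem:rearrange} to each cut vertex in turn. The application at $v$ makes $v$ tidy, with $B_1$ the block containing $E_f$. For any vertex $u\ne v$, all edges at $u$ belong to a single class, so their relative order does not change. Hence a vertex that has been made tidy stays tidy.
\qed
\end{proof}

\section{Edge addition along the outer walk}\label{sec:addition}
In this section, $G$ is a connected outerplanar graph with $n\ge3$ vertices and a fixed outerplanar embedding, and one corner has been \textit{selected} at each vertex. Let $u_1,\ldots,u_n$ be the vertices in the order in which the outer walk visits their selected corners, with $u_{n+1}=u_1$. The selected corners cut the outer walk into subwalks $W_1,\ldots,W_n$, where $W_j$ runs from $u_j$ to $u_{j+1}$. Every unselected corner is interior to exactly one of these subwalks. The \textit{completion} of $G$ is the graph obtained by adding those edges $u_ju_{j+1}$ that are not already present.

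\begin{lemma}\label{lem:outer}
The completion is $2$-vertex-connected, and it has an outerplanar embedding that extends the embedding of $G$.
\end{lemma}
\begin{proof}
For each $j$, draw a curve in the outer face from $u_j$ to $u_{j+1}$, leaving and arriving in the selected corners and running closely alongside $W_j$. The curves follow consecutive portions of the boundary of the outer face, so they can be drawn with disjoint interiors. Together they form a simple closed curve that passes through every vertex and encloses the rest of the drawing. Hence every vertex is still on the outer face, and this remains true when the curves that duplicate edges of $G$ are erased. The completion has the Hamiltonian cycle $u_1,\ldots,u_n,u_1$, so it is $2$-vertex-connected.
\qed
\end{proof}

Given a schedule of $G$, we say that a corner \textit{spans} moment $t$ if one of its edges has occurred at moment $t$ and the other has not. The vertex of such a corner is active at moment $t$.

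\begin{lemma}\label{lem:count}
Suppose that $G$ has a schedule of load at most $p+1$ such that, for every vertex $v$ and every moment $t$, at most $d$ unselected corners at $v$ span $t$. Then the completion $G'$ of $G$ has pathwidth at most $(d+1)p$.
\end{lemma}
\begin{proof}
Let $v_1,\ldots,v_n$ be the vertices in the order in which they are opened. We use the usual path decomposition associated with a vertex ordering \cite{Kinnersley}:
\[
X_i=\{v_i\}\cup\{v_h : h<i \text{ and $v_h$ is adjacent in $G'$ to one of } v_i,\ldots,v_n\}.
\]
The bags containing $v_h$ form an interval starting at $X_h$, and an edge $v_hv_i$ with $h<i$ has both ends in $X_i$. So this is a path decomposition of $G'$.

Fix $i$. Let $t$ be the moment just before $v_i^+$, and let $A$ be the set of vertices active at moment $t$. Opening $v_i$ raises the load by one, so $|A|\le p$.

Consider a vertex $x\in X_i\setminus(A\cup\{v_i\})$, and choose a neighbor $y\in\{v_i,\ldots,v_n\}$ of $x$ in $G'$. At moment $t$, the vertex $x$ has been closed and $y$ has not been opened. So every edge of $G$ at $x$ has occurred, and no edge of $G$ at $y$ has occurred. In particular $xy\notin E(G)$, and hence $\{x,y\}=\{u_j,u_{j+1}\}$ for some $j$. Exactly one of the two end edges of $W_j$ has occurred. It follows that some corner interior to $W_j$ spans $t$. This corner is unselected and its vertex lies in $A$. Charge $x$ to it.

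The subwalk $W_j$ determines $x$, as the one of its two ends that has been closed. So distinct vertices $x$ are charged to distinct corners. There are at most $d|A|$ such corners, and therefore
\[
|X_i|\le 1+|A|+d|A|\le(d+1)p+1 .
\]
The width is thus at most $(d+1)p$.
\qed
\end{proof}

\section{Stage 2: Construction of $G'$ and its path decomposition}\label{sec:stage2}
Let $G$ be a connected outerplanar graph with at least three vertices and pathwidth at most $p$. Fix a tidy schedule of load at most $p+1$, as given by Lemma~\ref{lem:tidy}. We shall choose the embedding and the selected corners so that Lemma~\ref{lem:count} applies with $d=1$. We write $e\prec e'$ if the edge $e$ precedes $e'$ in the schedule, and $e\preceq e'$ if equality is allowed.

\subsection{Choosing the embedding}
For each cut vertex $v$, number its blocks $B_1,\ldots,B_k$ as in Definition~\ref{def:tidy}. Name the border edges of $B_i$ at $v$ as $e_i$ and $e'_i$, in such a way that
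\[
e'_1\preceq e_1,\qquad e_i\preceq e'_i\quad\text{for } 2\le i\le k .
\]
Indices are taken modulo $k$.

\begin{property}\label{prop:embedding}
There is an outerplanar embedding of $G$ in which the corners at every cut vertex $v$ are $\gamma_1,\ldots,\gamma_k$, where $\gamma_i$ has the edges $e'_i$ and $e_{i+1}$.
\end{property}
\begin{proof}
Begin with an outerplanar drawing of one block. As long as some drawn vertex $v$ lies in a block that has not been drawn, we add all the missing blocks at $v$ at once. By the tree structure of the blocks, exactly one block $B_j$ at $v$ has been drawn at this point, and the other blocks at $v$ meet the drawn graph, and each other, only in $v$.

Take the sense of rotation around $v$ that leads from $e_j$ through the interior of $B_j$ to $e'_j$. If $B_j$ is a bridge, take either sense. Continuing in this sense, place small outerplanar drawings of $B_{j+1},\ldots,B_{j+k-1}$ side by side in the outer angle at $v$. Reflect each $B_i$ if necessary, so that $e_i$ is met first and $e'_i$ last. This creates the required corners at $v$. It keeps all vertices on the outer face, and changes no corner at any other previously drawn vertex.
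\qed
\end{proof}

\subsection{Selecting the corners}
Fix this embedding. A vertex that is not a cut vertex has a single corner, which we select. At a cut vertex $v$, we select $\gamma_k$ if $e'_1$ belongs to the initial group of Definition~\ref{def:tidy}, and we select $\gamma_1$ otherwise.

\begin{property}\label{prop:one}
For every vertex $v$ and every moment $t$, at most one unselected corner at $v$ spans $t$.
\end{property}
\begin{proof}
We may assume that $v$ is a cut vertex. If $e'_1$ is in the initial group, the unselected corners are $\gamma_1,\ldots,\gamma_{k-1}$, and tidiness gives
\[
e'_1\prec e_2\preceq e'_2\prec\cdots\preceq e'_{k-1}\prec e_k .
\]
Otherwise both $e'_1$ and $e_1$ are in the final group. The unselected corners are then $\gamma_2,\ldots,\gamma_k$, and
\[
e'_2\prec e_3\preceq e'_3\prec\cdots\preceq e'_k\prec e_1 .
\]
(For $k=2$ these chains read $e'_1\prec e_2$ and $e'_2\prec e_1$.) A corner whose edges are the $\alpha$-th and the $\beta$-th events, with $\alpha<\beta$, spans exactly the moments in $[\alpha,\beta-1]$. In both cases, the intervals belonging to the unselected corners are therefore pairwise disjoint.
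\qed
\end{proof}

Let $G'$ be the completion of $G$ for these choices. Lemma~\ref{lem:outer}, Property~\ref{prop:one} and Lemma~\ref{lem:count} with $d=1$ give the following.

\begin{lemma}\label{lem:Gprime}
The graph $G'$ is outerplanar and $2$-vertex-connected, and $\pw(G')\le2p$.
\end{lemma}

\section{Stage 3: Construction of $G''$}
The last step is the outerplanar form of \cite[Lemma 1]{Biedl15}. We include its short proof.

\begin{lemma}\label{lem:triangulate}
Given a $2$-vertex-connected graph with an outerplanar embedding and a path decomposition, one can add edges inside the bounded faces to obtain a maximal outerplanar graph with the same path decomposition.
\end{lemma}
\begin{proof}
Suppose that some bounded face is bounded by a cycle $C$ of length at least four. This cycle has no chord, since a chord would be drawn outside $C$ and would separate a vertex of $C$ from the outer face. Let $x$ be a vertex of $C$ whose last bag is earliest. Each of the two neighbors of $x$ on $C$ shares a bag with $x$, and its own last bag is no earlier than that of $x$. So both lie in the last bag of $x$, and we may join them inside the face. Repeat until all bounded faces are triangles. The graph is then a triangulated polygon, and hence maximal outerplanar.
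\qed
\end{proof}

Applying Lemma~\ref{lem:triangulate} to $G'$ gives a maximal outerplanar graph $G''$ with $\pw(G'')\le2p$. This proves Theorem~\ref{thm:upper}, apart from the running time, which is treated in Section~\ref{sec:time}.

\section{Trees for which the pathwidth must double}\label{sec:lower}
We define rooted trees $T_1,T_2,\ldots$ recursively. The tree $T_1$ consists of a root with eleven leaf children. For $q\ge1$, the tree $F_q$ consists of a root with a single child, which in turn has two children, each of them the root of a copy of $T_q$. The tree $T_{q+1}$ consists of a root with eleven children, each of them the root of a copy of $F_q$. We call these eleven copies the \textit{branches} of $T_{q+1}$.

\begin{lemma}\label{lem:treepw}
$\pw(T_p)\le p$.
\end{lemma}
\begin{proof}
Let $q\ge 1$. If a tree contains a path whose deletion leaves only components of pathwidth at most $q-1$, then the tree has pathwidth at most $q$. To see this, go along the path. At each vertex $x$, list decompositions of the components attached to $x$, with $x$ added to every bag, and then list the bag consisting of $x$ and the next vertex of the path.

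Let $F_0$ be a single vertex. Deleting from $F_q$ the three-vertex path between the roots of its two copies of $T_q$ leaves an isolated vertex and copies of $F_{q-1}$. By induction, $\pw(F_q)\le q$. Deleting the root of $T_p$ leaves copies of $F_{p-1}$, so $\pw(T_p)\le p$.
\qed
\end{proof}

Let $H$ be a $2$-vertex-connected outerplanar graph containing $T_p$, embedded with its Hamiltonian cycle $Z$ as the outer boundary. If $H$ has a vertex outside $T_p$, contract it into a neighbor on $Z$. The resulting graph is still outerplanar and Hamiltonian, it contains $T_p$, and its pathwidth is no larger. We may therefore assume that $V(H)=V(T_p)$.

An \textit{arc} is a set of consecutive vertices of $Z$, possibly empty or all of $V(H)$. At most two edges of $Z$ have exactly one end in a given arc. For a vertex $x$, let $D(x)$ consist of $x$ and its descendants in $T_p$. We identify subtrees with their vertex sets.

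\begin{property}\label{prop:arc}
Every set $D(x)$ is an arc.
\end{property}
\begin{proof}
Otherwise there are four vertices, in cyclic order on $Z$, that lie alternately inside and outside $D(x)$. Both $D(x)$ and its complement induce connected subgraphs of $T_p$. This gives two disjoint paths in the closed disc bounded by $Z$ whose ends alternate on the boundary, which is impossible.
\qed
\end{proof}

The next proof uses the familiar argument for trees with three large branches (see \cite{EST}). An edge of $Z$ supplies the third branch, and in this way the pathwidth rises by two at each level of the recursion.

\begin{lemma}\label{lem:lower}
If $v$ is the root of one of the copies of $T_q$ in the construction of $T_p$, where $1\le q\le p$, then $\pw(H[D(v)])\ge2q$.
\end{lemma}
\begin{proof}
Write $U=D(v)$. We use induction on $q$. Let $q=1$. Two edges of $Z$ are incident with $v$, and at most two leave $U$. So some child of $v$ has another child of $v$ as a neighbor on $Z$. These two form a triangle with $v$, and $\pw(H[U])\ge2$.

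Now let $U$ be a copy of $T_{q+1}$, and let $X_1,X_2,\ldots$ be any path decomposition of $H[U]$. The branches contain $22$ copies of $T_q$ in all. By induction, for each such copy $W$ we can fix an index $\tau(W)$ with
\[
|X_{\tau(W)}\cap W|\ge2q+1 .
\]
Let $Y^-$ and $Y^+$ be branches, possibly equal, containing copies with the smallest and the largest value of $\tau$. The set $Q=\{v\}\cup Y^-\cup Y^+$ is connected, so it meets all the bags $X_{\tau(W)}$.

Let $Y$ be a branch with root $r$. By Property~\ref{prop:arc}, both $Y$ and $Y\setminus\{r\}$ are arcs. Since $v\notin Y$, it follows that $r$ is an end of the arc $Y$. Hence some edge of $Z$ joins $r$ to a vertex outside $Y$. Each of the four sets $\{v\}$, $Y^-$, $Y^+$ and $V(H)\setminus U$ is an arc, so at most eight edges of $Z$ enter their union. There are at least nine branches other than $Y^-$ and $Y^+$. Consequently, there are two distinct branches $Y$ and $Y'$, both disjoint from $Q$, such that the root of $Y$ is adjacent in $H$ to a vertex of $Y'$.

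Let $W_1$ and $W_2$ be the two copies of $T_q$ in $Y$, and let $W_3$ be one of those in $Y'$. Define
\[
R_1=(Y\setminus W_1)\cup Y',\qquad R_2=(Y\setminus W_2)\cup Y',\qquad R_3=Y .
\]
Each $R_i$ is connected in $H$, is disjoint from $W_i$ and from $Q$, and contains the other two of $W_1,W_2,W_3$. Choose $i$ so that $\tau(W_i)$ is the median of $\tau(W_1),\tau(W_2),\tau(W_3)$. Then $R_i$ meets $X_{\tau(W_i)}$. This bag contains at least $2q+1$ vertices of $W_i$, a vertex of $R_i$ and a vertex of $Q$. These three sets are pairwise disjoint, so the bag has at least $2q+3$ vertices. Therefore $\pw(H[U])\ge2(q+1)$.
\qed
\end{proof}

Taking $q=p$ gives $\pw(H)\ge2p$. It remains to see that $T_p$ has pathwidth exactly $p$. This is clear for $p=1$. For $p\ge2$, if $\pw(T_p)\le p-1$, then Lemma~\ref{lem:Gprime} would provide such a graph $H$ of pathwidth at most $2p-2$. Together with Lemma~\ref{lem:treepw}, this proves Theorem~\ref{thm:lower}.

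\section{Time Complexity}\label{sec:time}
Suppose first that we are given a path decomposition of width $p$ with $O(n)$ bags. An outerplanar graph has fewer than $2n$ edges, so a schedule has $O(n)$ events.

The proof of Lemma~\ref{lem:rearrange} uses the minimality of $\mu(S)$ only to exclude low moments. Algorithmically, we apply the construction in Claim~\ref{cl:nolow} for as long as a low moment exists. Each application decreases $\mu$, which lies in $[1,p+1]$, so there are at most $p$ applications. Every event changes at most one of the functions $\ell_i$. Hence all the numbers $m_i,c_i,a_i,b_i$, and the low moments nearest to $[a,b]$, can be found in a constant number of scans of the schedule. Each new schedule can also be written down in $O(n)$ time. Stage 1 thus takes $O(pn)$ time per cut vertex.

In Stage 2, the blocks, their Hamiltonian cycles, the embedding, the completion and its bags can all be computed in $O(n^2)$ time. Stage 3 adds fewer than $n$ edges, each found in $O(n)$ time. The total is $O(pn^2)$.

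If no decomposition is given, we use the theorem of Bodlaender and Kloks \cite{BK} that, for every fixed $k$, a path decomposition of minimum width of a graph of treewidth at most $k$ can be computed in polynomial time. Outerplanar graphs have treewidth at most two, so the whole construction takes time polynomial in $n$. This completes the proof of Theorem~\ref{thm:upper}.

\section{Conclusion}
We have shown that making an outerplanar graph of pathwidth $p\ge 1$ $2$-vertex-connected, while keeping it outerplanar, requires pathwidth exactly $2p$ in the worst case. The answer is the same if the input is restricted to trees, and also if the output must be maximal outerplanar. Our algorithm is slower than those of \cite{BBCR,Biedl15}, and we do not know whether the bound $2p$ can be reached in $O(n\log n)$ time. We also leave open the exact bound when the embedding is prescribed.

\appendix
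\section{Keeping a prescribed embedding}
Biedl \cite{Biedl15} asked whether a planar graph can be triangulated with a small increase in pathwidth and no change of embedding. Our lemmas answer the outerplanar analogue of this question.

\begin{theorem}
Let $G$ be a connected outerplanar graph with at least three vertices and pathwidth $p$. Every outerplanar embedding of $G$ extends to an outerplanar embedding of a maximal outerplanar graph on $V(G)$ of pathwidth at most $4p$.
\end{theorem}
\begin{proof}
Start with a schedule of load at most $p+1$, and apply Lemma~\ref{lem:rearrange} at each cut vertex $v$ in turn. Let $B_f$ and $B_g$ be the blocks containing $E_f$ and $E_g$. We choose the order of the remaining blocks as follows.

If $f\ne g$, let the cyclic order of the blocks around $v$ be $B_f,P_1,\ldots,P_r,B_g,Q_s,\ldots,Q_1$. Use the order $P_1,\ldots,P_r,Q_1,\ldots,Q_s$, and select any corner at $v$. Call the two sequences $B_f,P_1,\ldots,P_r,B_g$ and $B_f,Q_1,\ldots,Q_s,B_g$ \textit{chains}. Every corner at $v$ lies between consecutive blocks of one of the chains.

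If $f=g$, let the cyclic order be $B_f,P_1,\ldots,P_r$. Use the order $P_1,\ldots,P_r$, and call this sequence a chain. The two corners at $v$ that do not belong to the chain are next to $B_f$. Select one of them.

As in Lemma~\ref{lem:tidy}, later applications do not change the order of the edges at $v$. Fix a moment $t$ of the final schedule. Call a block at $v$ \textit{split} if some but not all of its edges at $v$ have occurred. Each chain consists of blocks whose edges at $v$ have all occurred, then at most one split block, and then blocks none of whose edges at $v$ has occurred. So at most two corners of a chain span $t$, and at most one does unless an interior block of the chain is split.

If $f\ne g$, at most one block is split, and the two chains have no common interior block. Hence at most three corners at $v$ span $t$. If $f=g$, at most two corners of the chain and one further unselected corner span $t$. Select the unique corner at every vertex that is not a cut vertex. The theorem now follows from Lemma~\ref{lem:outer}, Lemma~\ref{lem:count} with $d=3$, and Lemma~\ref{lem:triangulate}.
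\qed
\end{proof}

\begin{thebibliography}{99}
\bibitem{BBCR} J.~Babu, M.~Basavaraju, L.~S.~Chandran, D.~Rajendraprasad, 2-connecting outerplanar graphs without blowing up the pathwidth, Theoret. Comput. Sci. 554 (2014) 119--134. arXiv:1212.6382.
\bibitem{Biedl12} T.~Biedl, A 4-approximation for the height of drawing 2-connected outer-planar graphs, in: WAOA 2012, LNCS 7846, Springer, 2013, pp.~272--285.
\bibitem{Biedl15} T.~Biedl, Triangulating planar graphs while keeping the pathwidth small, in: WG 2015. arXiv:1505.04235.
\bibitem{BJT} H.~L.~Bodlaender, L.~Jaffke, J.~A.~Telle, Typical sequences revisited: computing width parameters of graphs. arXiv:1905.03643.
\bibitem{BK} H.~L.~Bodlaender, T.~Kloks, Efficient and constructive algorithms for the pathwidth and treewidth of graphs, J. Algorithms 21 (1996) 358--402.
\bibitem{DOR} D.~Dereniowski, D.~Osula, P.~Rz\c{a}\.{z}ewski, Finding small-width connected path decompositions in polynomial time. arXiv:1802.05501.
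\bibitem{EST} J.~A.~Ellis, I.~H.~Sudborough, J.~S.~Turner, The vertex separation and search number of a graph, Inform. and Comput. 113 (1994) 50--79.
\bibitem{FLW} S.~Felsner, G.~Liotta, S.~Wismath, Straight-line drawings on restricted integer grids in two and three dimensions, J. Graph Algorithms Appl. 7(4) (2003).
\bibitem{GHNT} A.~Garc\'{\i}a, F.~Hurtado, M.~Noy, J.~Tejel, Augmenting the connectivity of outerplanar graphs, Algorithmica 56 (2010) 160--179.
\bibitem{Kant} G.~Kant, Augmenting outerplanar graphs, J. Algorithms 21 (1996) 1--25.
\bibitem{Kinnersley} N.~G.~Kinnersley, The vertex separation number of a graph equals its path-width, Inform. Process. Lett. 42 (1992) 345--350.
\bibitem{Syslo} M.~M.~Sys{\l}o, Characterizations of outerplanar graphs, Discrete Math. 26 (1979) 47--53.
\end{thebibliography}
\end{document}
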